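# Equiangular lines via a local Perron–Frobenius inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balla and Bucić proved that for $r\ge 2^{1/\alpha^{20}}$ there are at most $r-1+\lfloor 2\alpha(r-1)/(1-\alpha)\rfloor$ equiangular lines in $\mathbb R^r$ with common angle $\arccos\alpha$. We give a short, self-contained proof. It replaces their estimates on spectral radii and closed walks by one inequality for a single eigenvector, proved by Cauchy–Schwarz. The same inequality lowers the exponent $20$ to $3/2+o(1)$.

## 1. Introduction

For $0<\alpha<1$, let $N_\alpha(r)$ be the maximum number of lines through the origin of $\mathbb R^r$ with pairwise angle $\arccos\alpha$. The problem of determining it goes back to Lemmens and Seidel [9].

### Previous results

Following work of Bukh [4], of Balla, Dräxler, Keevash and Sudakov [3], and of Jiang and Polyanskii [6], Jiang, Tidor, Yao, Zhang and Zhao [7] proved that
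$$N_{1/(2k-1)}(r)=r-1+\left\lfloor\frac{r-1}{k-1}\right\rfloor$$
for every integer $k\ge2$, once $r$ is doubly exponential in a power of $k$. Balla [1] lowered this threshold, but it remained doubly exponential.

The main theorem of Balla and Bucić [2, Theorems 1.2 and 3.4] gives a singly exponential threshold. It states that
$$N_\alpha(r)\le r-1+\left\lfloor (r-1)\frac{2\alpha}{1-\alpha}\right\rfloor \tag{1}$$
for all $0<\alpha<1$ and $r\ge 2^{1/\alpha^{20}}$. They remark that the exponent $20$ can be lowered to $4+o(1)$ when $1/\alpha$ is an odd integer, and they believe $2+o(1)$ to be a natural barrier for their methods. Much smaller thresholds are known for certain large $\alpha$; see the recent account of Ge and Liu [5]. I know of no other proof of (1) for all $\alpha$ in a singly exponential range.

### What is new

The main contribution is a simple proof of the following theorem, which contains that of Balla and Bucić.

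**Theorem 1.** *The bound (1) holds for all $0<\alpha<1$ and all integers $r\ge 2^{1/\alpha^8}$.*

As in [7] and [2], the problem reduces to bounding the multiplicity of an eigenvalue $\lambda$ in a connected graph whose large balls have spectral radius at most $\lambda$. To do this, [2] deletes a net of vertices and proves a perturbation lemma showing that the deletion lowers the spectral radius of every large ball by a definite amount. It then counts long closed walks, estimates the trace of a high power of the adjacency matrix, and applies interlacing.

We show directly that *a unit $\lambda$-eigenvector that vanishes at a vertex is small near that vertex* (Lemma 1). A unit eigenvector that vanishes on a net is therefore small everywhere, and a space of such vectors has small dimension (Lemma 2). No perturbation of eigenvalues, walk counting or matrix powers are needed.

Section 2 contains the whole proof, including the reduction from lines to graphs. It uses only basic linear algebra and the Perron–Frobenius theorem. Section 3, which is not needed for Theorem 1, gets more out of Lemma 1.

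**Theorem 2.**

*(a) The bound (1) holds for all $0<\alpha<1$ and all integers $r\ge(1/\alpha)^{20/\alpha^{3/2}}$.*

*(b) There is an absolute constant $C$ such that, for $\alpha\le1/4$ and $r\ge\alpha^{-37}$,*
$$N_\alpha(r)\le r+Cr\left(\alpha+\frac1{\log_{1/\alpha}r}\right).$$

Part (a) has exponent $3/2+o(1)$, below the barrier suggested in [2]. Since $N_\alpha(r)\ge r$, part (b) recovers the other result on lines in [2]: $N_\alpha(r)=r+o(r)$ when $\alpha\to0$ and $r$ is superpolynomial in $1/\alpha$. There it is proved by a separate probabilistic argument, with extra logarithmic factors in both error terms [2, Theorem 3.5].

### Credit for the ingredients

Lemmas 3 and 4 are streamlined forms of known arguments. Lemma 3 uses Balla's Frobenius-norm method [1], as does [2, Lemma 3.2]. Lemma 4 merges the reduction of [7] with the observation in [2, Lemma 2.3]. The use of a net comes from [7], and its restriction to vertices of large degree comes from [2].

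The cutoff computation in Lemma 1 is the standard one behind Caccioppoli's inequality and the IMS localization formula. Inequalities of this type have been used to bound multiplicities under volume-doubling assumptions, for example by Lee and Makarychev [8], following Colding–Minicozzi and Kleiner. Here we apply the computation to the absolute value of an eigenvector, which localizes the usual proof that the Perron eigenvalue is simple.

## 2. Proof of Theorem 1

Put $t=1/\alpha$ and $\lambda=\frac{1-\alpha}{2\alpha}=\frac{t-1}2$. For a system of $n$ lines, the desired bound is $n-r+1\le (r-1)/\lambda$, or equivalently
$$n-r+1\le\frac n{\lambda+1}. \tag{2}$$

For a graph $G=(V,E)$ with adjacency matrix $A$, write
$$Q=\lambda I-A,\qquad q(y)=y^{\mathsf T}Qy,\qquad U=\ker Q,\qquad m(G)=\dim U.$$
Let $d(v)$ be the degree of $v$, let $e_v$ be its standard basis vector, and let $B_k(v)$ be the set of vertices within distance $k$ of $v$. If $x\in U$ and $f=|x|$ coordinatewise, the triangle inequality gives
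$$\lambda f_u\le\sum_{w\sim u}f_w\quad\text{for every }u,\qquad\text{and hence}\qquad q(f)\le0. \tag{3}$$

Call $S\subseteq V$ **good** if $q(y)\ge0$ for every $y$ supported on $S$. Equivalently, $S$ induces a graph with largest eigenvalue at most $\lambda$. Throughout, $R$ is a positive integer.

### The multiplicity bound

**Lemma 1.** *If $B_{R+1}(v)$ is good, then every $x\in U$ satisfies*
$$\sum_{u\sim v}|x_u|\le\lambda\left(|x_v|+\frac{\|x\|}R\right).$$

*Proof.* Assume $\|x\|=1$, and put $f=|x|$ and $B=B_{R+1}(v)$. Define $\varphi_v=1$, $\varphi_u=(R+1-\operatorname{dist}(u,v))/R$ for the other $u\in B$, and $\varphi=0$ outside $B$. Then $\varphi=1$ on $B_1(v)$. It changes by at most $1/R$ along each edge inside $B$, and vanishes at both ends of every other edge.

Let $y_u=\varphi_uf_u$. Multiplying (3) by $\varphi_u^2f_u$ and summing over $u$ gives $\lambda\|y\|^2\le\sum_{uw\in E}(\varphi_u^2+\varphi_w^2)f_uf_w$. Subtracting $y^{\mathsf T}Ay$, we get
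$$q(y)\le\sum_{uw\in E}(\varphi_u-\varphi_w)^2f_uf_w\le\frac1{R^2}\sum_{\substack{uw\in E\\ u,w\in B}}f_uf_w\le\frac\lambda{R^2},$$
where the last step holds because $B$ is good. The form $q$ is positive semidefinite on vectors supported on $B$, and $q(e_v)=\lambda$. So Cauchy–Schwarz gives
$$\sum_{u\sim v}f_u-\lambda f_v=-e_v^{\mathsf T}Qy\le\sqrt{q(e_v)\,q(y)}\le\frac\lambda R.\qquad\square$$

Call a connected graph **$R$-admissible** if every ball of radius $R+1$ is good but the whole vertex set is not. In such a graph no ball of radius $1$ is the whole vertex set. Hence every vertex has another vertex at distance exactly $2$.

**Lemma 2.** *If $H$ is $R$-admissible and has at most $n$ vertices, then*
$$m(H)\le\frac n{\lambda+2}+\frac{(\lambda+1)^8}{R^2}\,n.$$

*Proof.* Let $D$ be a maximal set of vertices of degree at least $\lambda$ with pairwise distances at least $5$. The balls $B_2(v)$ with $v\in D$ are disjoint, and each has at least $\lambda+2$ vertices. So $|D|\le n/(\lambda+2)$. Let $W$ be the space of vectors in $U$ that vanish on $D$. Then $m(H)\le|D|+\dim W$.

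Take a unit vector $x\in W$ and a vertex $u$ maximizing $|x_u|$. By (3), $d(u)\ge\lambda$. By the maximality of $D$, there is a path of length at most $4$ from $D$ to $u$. Applying Lemma 1 along this path, starting where $x$ vanishes, gives
$$|x_u|\le\frac{\lambda+\lambda^2+\lambda^3+\lambda^4}R\le\frac{(\lambda+1)^4}R=:\delta.$$
Thus all coordinates of all unit vectors in $W$ have absolute value at most $\delta$. Equivalently, the orthogonal projection $P_W$ onto $W$ satisfies $\|P_We_v\|\le\delta$ for every $v$. Hence $\dim W=\sum_v\|P_We_v\|^2\le\delta^2n$. $\square$

### From lines to graphs

Given $n$ lines in $\mathbb R^r$ with common angle $\arccos\alpha$, choose a unit vector on each. Let $G$ be the graph on these vectors in which $u\sim v$ when $\langle u,v\rangle=-\alpha$. Write $\mathbf 1$ and $J$ for the all-ones vector and matrix. The Gram matrix of the vectors is $2\alpha(Q+J/2)$. It is positive semidefinite of rank at most $r$, so
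$$q(y)\ge0\ \text{ for all }y\perp\mathbf 1,\qquad\text{and}\qquad m(G)\ge n-r-1. \tag{4}$$

**Lemma 3.** *If $t\ge2$, the vectors can be chosen so that $d(u)+1\le t^6$ for every $u$.*

*Proof.* The matrix $F=\sum_v vv^{\mathsf T}$ does not depend on the signs of the vectors. Fix one vector $w$, and choose the signs of the others so that $u^{\mathsf T}Fw\ge0$ for every $u$.

Fix $u$. The numbers $a_v=\langle u,v\rangle\langle v,w\rangle$ have mean $\bar a=u^{\mathsf T}Fw/n\ge0$. Put $c_v=a_v-\bar a$ and $Z=\sum_vc_vvv^{\mathsf T}$. Since $\sum_v c_v=0$, the Frobenius norm of $Z$ satisfies
$$\|Z\|_{\rm F}^2=\sum_{v,v'}c_vc_{v'}\langle v,v'\rangle^2=(1-\alpha^2)\|c\|^2.$$
Therefore $\|c\|^2=\sum_vc_va_v=u^{\mathsf T}Zw\le\|Z\|_{\rm F}\le\|c\|$, so $\|c\|\le1$. A vertex $v$ adjacent to exactly one of $u,w$ has $c_v\le a_v\le-\alpha^2$. Hence the neighbourhoods of $u$ and $w$ differ in at most $t^4$ vertices.

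Let $T$ be the neighbourhood of $w$. Every $u\in T$ is adjacent to all but at most $t^4$ vertices of $T$, so
$$0\le\Big\|\sum_{u\in T}u\Big\|^2\le|T|\big(1+\alpha t^4-\alpha(|T|-t^4)\big).$$
Thus $|T|\le2t^4+t$, and every vertex $u$ satisfies $d(u)+1\le3t^4+t+1\le t^6$. $\square$

**Lemma 4.** *Let $t\ge2$ and $r\ge t^{6R+13}$. If a system of $n$ lines violates (2), then $n>r$, and some $R$-admissible graph $H$ with at most $n$ vertices has $m(H)\ge n-r-1$.*

*Proof.* We have $n-r+1>(r-1)/\lambda\ge1$, so $n>r$. Choose $G=(V,E)$ by Lemma 3, and write $m=m(G)$.

*Step 1: $V$ is not good.* Otherwise $Q$ is positive semidefinite, so the Gram matrix has kernel $U\cap\mathbf 1^\perp$. This kernel has dimension at least $n-r>0$. By Perron–Frobenius, $U$ has a basis of nonnegative vectors, one for each component with largest eigenvalue $\lambda$. These vectors are not orthogonal to $\mathbf 1$, and each such component has at least $\lambda+1$ vertices. So $n-r+1\le m\le n/(\lambda+1)$, contrary to assumption.

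*Step 2: if $S$ is not good, then no nonzero $x\in U$ vanishes on $S$ and on all neighbours of $S$.* Suppose $x$ does, and put $f=|x|$. Take $y$ supported on $S$ with $q(y)<0$, and a scalar $s$ with $y-sf\perp\mathbf 1$. Since $y^{\mathsf T}Qf=0$, (3) gives
$$q(y-sf)=q(y)+s^2q(f)<0,$$
contradicting (4).

*Step 3: every ball $B_{R+1}(v)$ is good.* Otherwise, by Step 2, a vector in $U$ is determined by its values on $B_{R+2}(v)$. Then $m\le t^{6(R+2)}\le n/t$. Since $n\ge6t$ and $\lambda+1\le3t/4$, (4) gives
$$n-r+1\le \frac nt+2\le\frac{4n}{3t}\le\frac n{\lambda+1},$$
contrary to assumption.

By Step 1, the vertex set of some component $H$ is not good. By Step 3, $H$ is $R$-admissible. For any $x\in U$, the part of $x$ outside $H$ also lies in $U$, so it is zero by Step 2. Hence $m(H)=m\ge n-r-1$. $\square$

### Conclusion

*Proof of Theorem 1.* First let $\alpha>1/2$. Fix one vector $w$, and choose the others to have inner product $\alpha$ with it. If $\langle u,v\rangle=-\alpha$, then $\|u+v-w\|^2=3-6\alpha<0$, which is impossible. So the Gram matrix is $(1-\alpha)I+\alpha J$. It is nonsingular, so $n\le r$. As $\lambda<1$, this gives (1) for every $r\ge2$.

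Now let $t\ge2$ and $R=\lceil t^5\rceil$. Then $t^{6R+13}\le t^{7t^5}\le2^{t^8}\le r$. Suppose (2) fails, and take $H$ from Lemma 4. Since $\lambda+1\le3t/4$ and $\lambda+2\le2t$, we have
$$\frac{(\lambda+1)^8}{R^2}\le\frac1{4t^2}\qquad\text{and}\qquad\frac1{\lambda+2}\le\frac1{\lambda+1}-\frac1{2t^2}.$$
As $n>r\ge8t^2$, Lemma 2 gives
$$n-r+1\le m(H)+2\le\frac n{\lambda+1}-\frac n{4t^2}+2\le\frac n{\lambda+1}.$$
This is (2), a contradiction. $\square$

**Tightness.** When $\alpha=1/(2k-1)$, the standard construction (see [2, Section 3]) gives equality in (1). Here $\lambda=k-1$. Put $s=\lfloor(r-1)/(k-1)\rfloor$, take $s$ disjoint copies of $K_k$, and add isolated vertices to reach $r-1+s$ vertices. Then $Q$ is positive semidefinite of rank $r-1$. So $2\alpha(Q+J/2)$ is the Gram matrix of $r-1+s$ unit vectors in $\mathbb R^r$ with pairwise inner products $\pm\alpha$.

## 3. Proof of Theorem 2

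We improve Lemma 2 by averaging over all vertices instead of choosing a net.

**Lemma 5.** *Let $H$ be $R$-admissible with at most $n$ vertices. Put $m=m(H)$ and $\varepsilon=\lambda/R$. Then*
$$\text{(a)}\quad m\le\frac{1+\frac32\varepsilon^2}{\lambda+\frac54}\,n,\qquad\qquad\text{(b)}\quad m\le\frac{\sqrt{1+\varepsilon^2}}{\lambda+1}\,n\le\frac n{\lambda+1}+\frac nR.$$

*Proof.* Let $P$ be the orthogonal projection onto $U$, and put $p_u=Pe_u$. Then $\sum_u\|p_u\|^2=m$, and $x_u=\langle x,p_u\rangle$ for $x\in U$. Let $z_{uv}$ be the component of $p_u$ orthogonal to $p_v$, and put
$$b_{uv}=\|p_u\|^2-\|z_{uv}\|^2\ge0.$$
Thus $b_{uv}=P_{uv}^2/P_{vv}$ if $p_v\ne0$, and $b_{uv}=0$ otherwise. Since $P^2=P$, we have $\sum_ub_{uv}\le1$ for each $v$. Summing over ordered pairs,
$$\sum_{u,v}b_{uv}\le n. \tag{5}$$

Fix $v$ and signs $\sigma_u=\pm1$. The vector $x=\sum_{u\sim v}\sigma_uz_{uv}$ lies in $U$ and is orthogonal to $p_v$, so $x_v=0$. By Lemma 1,
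$$\|x\|^2=\sum_{u\sim v}\sigma_u\langle x,z_{uv}\rangle=\sum_{u\sim v}\sigma_ux_u\le\varepsilon\|x\|.$$
So $\|x\|^2\le\varepsilon^2$, and averaging over all choices of signs gives
$$\sum_{u\sim v}\|z_{uv}\|^2\le\varepsilon^2. \tag{6}$$
Since also $z_{vv}=0$, it follows that
$$\sum_{\operatorname{dist}(u,v)\le1}b_{uv}\ge\sum_u(d(u)+1)\|p_u\|^2-\varepsilon^2n. \tag{7}$$

(a) Put $L=\sum_{uv\in E(H)}\|p_u-p_v\|^2$. Since $AP=\lambda P$, we have $L=\sum_ud(u)\|p_u\|^2-\lambda m$. So the right side of (7) equals $(\lambda+1)m+L-\varepsilon^2n$.

For each $u$, choose a path $u,u',u''$ with $\operatorname{dist}(u,u'')=2$. By the triangle inequality and (6),
$$\|z_{uu''}\|\le\|p_u-p_{u'}\|+\|z_{u'u''}\|\le\|p_u-p_{u'}\|+\varepsilon.$$
Each edge occurs as $uu'$ at most twice. Squaring and summing therefore gives
$$\sum_ub_{uu''}\ge m-4L-2\varepsilon^2n. \tag{8}$$
The pairs in (7) and (8) are distinct, and all $b_{uv}$ are nonnegative. Adding one quarter of (8) to (7) and using (5), we get $n\ge(\lambda+\frac54)m-\frac32\varepsilon^2n$.

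(b) Since $(\lambda+1)p_u=P(A+I)e_u$, we have $(\lambda+1)^2\|p_u\|^2\le d(u)+1$. By Cauchy–Schwarz, (5) and (7),
$$(\lambda+1)^2\frac{m^2}n\le(\lambda+1)^2\sum_u\|p_u\|^4\le\sum_u(d(u)+1)\|p_u\|^2\le(1+\varepsilon^2)n.\qquad\square$$

*Proof of Theorem 2(a).* The case $\alpha>1/2$ was settled above for all $r\ge2$. For $t\ge2$, take $R=\lceil2t^{3/2}\rceil$. Then $6R+13\le20t^{3/2}$, so $r\ge t^{6R+13}$. Also
$$\tfrac32\varepsilon^2\le\frac3{32t}\le\frac1{8(\lambda+1)}.$$
If (2) fails, Lemmas 4 and 5(a) give
$$n-r-1\le\frac n{\lambda+1}\cdot\frac{\lambda+9/8}{\lambda+5/4}=\frac n{\lambda+1}-\frac n{(\lambda+1)(8\lambda+10)}\le\frac n{\lambda+1}-2.$$
The last step uses $(\lambda+1)(8\lambda+10)\le10t^2$ and $n>r\ge20t^2$. This is (2), a contradiction. $\square$

*Proof of Theorem 2(b).* Take $R=\lfloor(\log_tr-13)/6\rfloor$. Then $R\ge4$ and $1/R=O(1/\log_tr)$. Either (2) holds, or Lemmas 4 and 5(b) apply. Since $1/(\lambda+1)\le2\alpha$, in both cases
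$$n-r-1\le\left(2\alpha+\frac1R\right)n.$$
The factor in parentheses is at most $3/4$, so $n\le4(r+1)$. Substituting this on the right and using $1\le\alpha r$ proves the claim. $\square$
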